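\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{An El-Zahar theorem for randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph and $p\ge(3/2+\eps)\log n/n$. We prove that asymptotically almost surely $G\cup G(n,p)$ contains every $n$-vertex graph of maximum degree at most two that has at most $\delta(G)$ cycles, whatever their lengths. More generally, if $k\le n/3$, $\delta(G)\ge k+s$ and $np\to\infty$, then
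\[p\ge\frac{1+\eps}{n-k}\log\frac{n}{r+s+1}\]
suffices for all such graphs with $n-r$ vertices and at most $k$ cycles. The leading constant is optimal whenever $r+s=o(n)$.

B\"ottcher, Parczyk, Sgueglia, and Skokan treated cycles of one fixed length $\ell$ at $p\ge C\log n/n$. In that case we obtain the sharp threshold throughout the window $\delta(G)=(1+o(1))n/\ell$, and we show that below this window the logarithm can be omitted, which answers their question.
\end{abstract}
\maketitle

\section{Introduction and results}

El-Zahar~\cite{ElZ} conjectured that an $n$-vertex graph of minimum degree at least $\sum_i\lceil\ell_i/2\rceil$ contains vertex-disjoint cycles of any lengths $\ell_1,\dots,\ell_k\ge3$ with sum $n$. For triangles this is the theorem of Corr\'adi and Hajnal~\cite{CH}, and Abbasi~\cite{Abb} proved the conjecture for large $n$.

In the binomial random graph $G(n,p)$ it is the short cycles that are expensive. For fixed $\ell$, the threshold for a $C_\ell$-factor is $n^{-(\ell-1)/\ell}(\log n)^{1/\ell}$ by the theorem of Johansson, Kahn, and Vu~\cite{JKV}. Ferber, Kronenberg, and Luh~\cite{FKL} showed that this is also the threshold for containing all $n$-vertex graphs of maximum degree two and girth at least $\ell$. For factors with long cycles see Kahn, Lubetzky, and Wormald~\cite{KLW} and the recent work of Cohen Antonir, Lichev, and Zhukovskii~\cite{CLZ}.

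The \emph{randomly perturbed graph} $G\cup G(n,p)$ of Bohman, Frieze, and Martin~\cite{BFM} lies between these settings. They proved that it is asymptotically almost surely (a.a.s.) Hamiltonian if $\delta(G)\ge\alpha n$ and $p\ge C(\alpha)/n$. For $\alpha=o(1)$, Ma and Yan~\cite{MY} recently showed that $p\ge(1+\eps)\log(1/\alpha)/n$ is enough, improving the constant in~\cite{HKMMP}. For fixed $\alpha>0$, Balogh, Treglown, and Wagner~\cite{BTW} found $C_\ell$-factors at $p\ge Cn^{-(\ell-1)/\ell}$, and Parczyk~\cite{Par} proved a corresponding universality result. Far fewer random edges are needed once the minimum degree reaches the number of cycles. After work on triangles in~\cite{HMT,BPSStri}, the following was obtained.

\begin{theorem}[B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS}]\label{thm:old}
For each $\ell\ge3$ there is $C>0$ such that, if $G$ has $n$ vertices and $p\ge C\log n/n$, then $G\cup G(n,p)$ a.a.s.\ contains $\min\{\delta(G),\lfloor n/\ell\rfloor\}$ disjoint copies of $C_\ell$.
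\end{theorem}

They asked whether the logarithm is needed when $\delta(G)$ is small. Later they showed~\cite{BPSSsq} that $\delta(G)\ge n/3$ and $p\ge C\log n/n$ give all $n$-vertex graphs of maximum degree two.

We prove that one unit of minimum degree pays for one cycle of \emph{any} length, and we determine how many random edges this takes. Let $\cH(h,k)$ be the family of graphs with at most $h$ vertices, maximum degree at most two, and at most $k$ cycles. All parameters other than $\eps$ in the next theorem may depend on $n$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Let $k\le n/3$, $r<n$ and $s$ be non-negative integers, and let $G$ be an $n$-vertex graph with $\delta(G)\ge k+s$. If $np\to\infty$ and
\[p\ge\frac{1+\eps}{n-k}\log\frac n{r+s+1},\]
then a.a.s.\ $G\cup G(n,p)$ contains every graph in $\cH(n-r,k)$.
\end{theorem}

In particular, at $p\ge(3/2+\eps)\log n/n$ we get every graph in $\cH(n,\delta(G))$. If $\delta(G)\ge\lfloor n/\ell\rfloor$, then at $p\ge(\frac\ell{\ell-1}+\eps)\log n/n$ we get every $n$-vertex graph of maximum degree two and girth at least $\ell$. The case $k=1$, $r=0$ contains the theorem of Ma and Yan. The bound on $p$ is sharp in the following sense.

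\begin{proposition}\label{prop:lower}
Fix $0<\eps<1$ and $\ell\ge3$, and let $r+s=o(n)$. Let $H$ be a union of $k\ge1$ disjoint cycles with $n-r$ vertices in total, at most one of which is longer than $\ell$. If $p\le\frac{1-\eps}{n-k}\log\frac n{r+s+1}$, then a.a.s.\ $K_{k+s,n-k-s}\cup G(n,p)$ does not contain $H$.
\end{proposition}

\begin{proof}
We follow the obstruction used in~\cite{BPSS}. Assume equality for $p$, put $t=r+s+1$, and let $A$ and $B$ be the classes, with $|A|=k+s$. By the first and second moment methods, a.a.s.\ $G(n,p)[B]$ has at most $\log^{\ell+1}n$ cycles of length at most $\ell$ and has $i\ge t^{1-\eps}n^\eps/4$ isolated vertices. A cycle that meets $A$ and contains $j$ of the isolated vertices has at least $1+j/2$ vertices in $A$. A copy of $H$ would thus give $k+s\ge k-1-\log^{\ell+1}n+(i-r)/2$. This is false, as $i/t\to\infty$ and $i\ge n^\eps/4$.
\end{proof}

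For cycles of one length we obtain the following form of Theorem~\ref{thm:old}.

\begin{corollary}\label{cor:cycles}
Fix $\ell\ge3$ and $\eps>0$, and let $G$ be an $n$-vertex graph. If $np\to\infty$ and
\[np\ge(1+\eps)\frac\ell{\ell-1}\log\frac n{|n-\ell\delta(G)|+1},\]
then $G\cup G(n,p)$ a.a.s.\ contains $\min\{\delta(G),\lfloor n/\ell\rfloor\}$ disjoint copies of $C_\ell$.
\end{corollary}

Indeed, let $k$ be this minimum, $r=n-\ell k$ and $s=\delta(G)-k$. Then $r+s+1$ and $|n-\ell\delta(G)|+1$ differ by a bounded factor, which is negligible since $np\to\infty$. By Proposition~\ref{prop:lower}, the constant $\ell/(\ell-1)$ is best possible whenever $\delta(G)=(1+o(1))n/\ell$.

If $\delta(G)\le(1/\ell-\Omega(1))n$, the corollary only requires $np\to\infty$, and this cannot be weakened. For $1\le k\le n/\ell$, add a Hamilton path to the larger class of $K_{k-1,n-k+1}$ to get minimum degree $k$. Among any $k$ disjoint cycles, one lies in the larger class. There, $O(n^j)$ potential copies of $C_\ell$ need exactly $j\ge1$ random edges. If $np$ is bounded, Harris's inequality shows that with probability $\Omega(1)$ none of them appears.

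As in~\cite{BPSS}, the proof has a stability part, a sublinear part and an extremal part. No logarithm occurs in the first two.

\begin{theorem}[Stability Theorem]\label{thm:stab}
For all $\alpha,\beta>0$ there is $C>0$ with the following property. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\max\{k,\alpha n\}$ in which every set of at least $n-k-\beta n$ vertices spans at least $\beta^2n^2$ edges. If $p\ge C/n$, then $G\cup G(n,p)$ a.a.s.\ contains every graph in $\cH(n,k)$.
\end{theorem}

\begin{theorem}[Sublinear Theorem]\label{thm:sub}
For every $\theta>0$ there is $\eta>0$ with the following property. If $k\le\eta n$, $G$ is an $n$-vertex graph with $\delta(G)\ge k$, and $np\to\infty$, then $G\cup G(n,p)$ a.a.s.\ contains every graph in $\cH((1-\theta)n,k)$.
\end{theorem}

Section~\ref{sec:sketch} states the remaining cases, outlines their proofs and deduces Theorem~\ref{thm:main}. Section~\ref{sec:tools} collects our tools, and the proofs occupy Sections~\ref{sec:sub}--\ref{sec:sparse}.

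\section{Sketch of the proof and reduction to cases}\label{sec:sketch}

We write $V=[n]$ and let $c(H)$ be the number of cycles of $H$. By adding edges, we always assume that $H$ has at most one path component, its \emph{tail}. There are at most $e^{3\sqrt n}$ such graphs, by the standard bound on the partition function. We may therefore take a union bound over $H$ for events that hold with \emph{overwhelming probability}, meaning $1-O(e^{-n^{2/3}})$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, and $n$ is always large.

\begin{setting}\label{set}
Let $0<\eps\le1$ be fixed, let $k,r,s,G$ be as in Theorem~\ref{thm:main}, and put $\delta=k+s$ and $t=r+s+1$. Assume that $s=0$ or $s\ge\log^2n$. Let $R_i\sim G(n,p_i)$, for $i=0,1,2$, be independent, with $np_i\to\infty$ and $p_0(n-k)\ge(1+2\eps)\log(n/t)$. Put $\Gamma=G\cup R_0\cup R_1\cup R_2$.
\end{setting}

In this setting we only consider graphs $H$ with exactly $n-r$ vertices, since we can lengthen the tail.

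\begin{theorem}[Extremal Theorem]\label{thm:ext}
For every $\eps$ there is $\gamma>0$, and for every $\eta>0$ there is then $\beta>0$, such that the following hold a.a.s.\ in Setting~\ref{set}.
\begin{enumerate}[label=\rm(\alph*)]
\item If $n^{9/10}\le\delta\le\gamma n$, $r\le n/2$, and at least $(1-\gamma)\delta$ vertices of $G$ have degree at least $(1-\gamma)n$, then $\Gamma$ contains every graph in $\cH(n-r,k)$.
\item If $\delta\ge\eta n$, $k'\le k$, and some set of at least $n-k'-\beta n$ vertices spans fewer than $\beta^2n^2$ edges of $G$, then $\Gamma$ contains every $H\in\cH(n-r,k)$ with $c(H)\ge k'$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:mid}
For all $\eps,\gamma>0$ there are $\psi,\eta>0$ such that the following holds in Setting~\ref{set}. If $n^{1-\psi}\le\delta\le\eta n$, $r\le n/2$, and fewer than $(1-\gamma)\delta$ vertices of $G$ have degree at least $(1-\gamma)n$, then a.a.s.\ $\Gamma$ contains every graph in $\cH(n-r,k)$.
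\end{proposition}

\begin{proposition}\label{prop:low}
Fix $0<\psi<1$. In Setting~\ref{set}, if $\delta\le n^{1-\psi}$ and $r\le n/2$, then a.a.s.\ $\Gamma$ contains every graph in $\cH(n-r,k)$.
\end{proposition}

The sharp constant is used only in Lemma~\ref{lem:frame}. It gives a set $X$ of far fewer than $t$ exceptional vertices and a few small sets $U_i$, such that every set containing some $U_i$ and avoiding $X$ spans a Hamilton cycle in $R_0$. The vertices of $X$ are either left out, using $r$, or covered with edges of $G$, using $s$.

In each of the three results above we embed part of $H$, take a Hamilton cycle on what is left, cut it into paths, and close these into cycles. In the Extremal Theorem, single vertices of large degree close the paths. In Proposition~\ref{prop:mid} we use four-vertex connectors, and the spare connectors are inserted elsewhere into the paths. In Proposition~\ref{prop:low} most vertices lie on very long cycles, and we close the paths through a linking graph in $R_0$.

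\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s<\log^2n$, replace $s$ by $0$. This changes $\log(n/t)$ by at most $\log2$ or by a factor $1+o(1)$. After decreasing $\eps$ and exposing $G(n,p)$ in three rounds, we are in Setting~\ref{set}. Take $\gamma$ from Theorem~\ref{thm:ext}. Take $\psi\le1/10$ and $\eta\le\gamma$ small enough for Proposition~\ref{prop:mid} and for Theorem~\ref{thm:sub} with $\theta=1/2$. Then take $\beta$ from Theorem~\ref{thm:ext}. By passing to subsequences we may treat the cases separately.

Let $\delta\le\eta n$. If $r>n/2$, we use Theorem~\ref{thm:sub}. Otherwise one of Proposition~\ref{prop:low}, Proposition~\ref{prop:mid} and Theorem~\ref{thm:ext}(a) applies.

Let $\delta>\eta n$, and let $k'\ge0$ be least such that some set of at least $n-k'-\beta n$ vertices spans fewer than $\beta^2n^2$ edges. Theorem~\ref{thm:stab}, with $\min\{k,k'-1\}$ in place of $k$, gives all $H$ with $c(H)<k'$. Theorem~\ref{thm:ext}(b) gives the others.
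\end{proof}

\section{Tools}\label{sec:tools}

Besides Chernoff's inequality for binomial and hypergeometric variables, we use the following standard consequence of Azuma's inequality (see~\cite{JLR}).

\begin{lemma}\label{lem:azuma}
Let $Y$ be a function of $N$ independent random variables, or of independent uniform permutations of sets of total size $N$. Suppose that changing one variable, or swapping two entries of a permutation, changes $Y$ by at most $b$. Then $\PP[|Y-\EE Y|\ge a]\le2\exp(-a^2/(2Nb^2))$.
\end{lemma}

We often argue \emph{by symmetry}. For example, choose uniformly one of the $j$-vertex paths in $G(n,p)[S]$. Given that there is one, it is a uniformly random sequence of $j$ distinct vertices of $S$. In a union bound over $H$, we exclude non-existence once, and for each $H$ we bound the probability that the chosen structure exists but is atypical.

A graph is \emph{$m$-joined} if it has an edge between any two disjoint $m$-sets.

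\begin{lemma}\label{lem:joined}
If $np\ge100$, then $R\sim G(n,p)$ is a.a.s.\ $m$-joined for $m=\lceil\sqrt{n/p}\rceil$. Every $m$-joined graph $R$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item Every set $S$ spans a path with at least $|S|-2m$ vertices.
\item Let $j\ge0$, let $Y,Y'$ be disjoint $m$-sets, and let $P$ be a path on $j+2m$ other vertices, in any graph. Then $R\cup P$ has a $Y$--$Y'$ path with exactly $j$ inner vertices, all on $P$.
\item Let $N$ be a set of $2m$ neighbours of $v$ in a graph $G$, and let $S$ be a set of $\ell+4m$ other vertices. Then $G\cup R$ has an $\ell$-cycle formed by $v$, two vertices of $N$, and $\ell-3$ vertices of $S$. We call $v$ its \emph{centre}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $\binom nm^2e^{-pm^2}=o(1)$. Part (a) is the depth-first search lemma; see~\cite{Kri}. Part (b) is clear for $j=0$. For $j\ge1$ there are $2m+1$ subpaths with $j$ vertices. Fewer than $m$ start at a vertex with no neighbour in $Y$, and fewer than $m$ end at a vertex with no neighbour in $Y'$. Part (c) follows from (a) and (b).
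\end{proof}

Below, $m$ always denotes this parameter for the random graph in question. Thus $m=o(n)$ when $np\to\infty$. We write $N(Y)$ for the external neighbourhood of $Y$.

\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS}]\label{thm:ham}
There is a constant $C_0$ such that a graph on $n\ge3$ vertices is Hamiltonian if $|N(Y)|\ge C_0|Y|$ whenever $|Y|<n/(2C_0)$, and there is an edge between any two disjoint sets of size at least $n/(2C_0)$.
\end{theorem}

A graph of maximum degree at most $6$ is \emph{$T$-constructible} if it arises from the edgeless graph on $T$ by repeatedly adding \emph{ears}. An ear is a path of length at least $\log n$ with two distinct old ends and new inner vertices. The next lemma is Montgomery's connecting lemma~\cite[Corollary~3.12]{Mon}, applied once for each ear; see also~\cite[Section~3]{HMMP}.

\begin{lemma}\label{lem:ears}
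Let $D\ge100$, let $F$ be an $m$-joined graph on at most $n$ vertices, and let $T\subset V(F)$. Suppose that $|N(Y)\setminus T|\ge D|Y|$ whenever $|Y|\le2m$. Then every $T$-constructible graph with at most $v(F)-10Dm$ vertices has an embedding into $F$ that fixes $T$.
\end{lemma}

\begin{definition}\label{def:frame}
Given $t$, a \emph{$\theta$-frame in $B\subset V$} for a graph $R$ consists of disjoint sets $X\subset V$ and $U_1,\dots,U_4\subset B$, with $|X|\le\theta\min\{t,n\}$ and $\theta n/2\le|U_i|\le\theta n$, such that the following hold whenever $U_i\subset U\subset V\setminus X$.
\begin{enumerate}[label=\rm(F\arabic*)]
\item $R[U]$ is Hamiltonian.
\item If $|U\setminus U_i|\le\theta n/8$, then the vertices of $U\setminus U_i$ have disjoint pairs of neighbours in $U_i$.
\item If $T\subset U\setminus U_i$, then every $T$-constructible graph with at most $|U|-\theta n/10$ vertices has an embedding into $R[U]$ that fixes $T$.
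\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
Fix $0<\eps\le1$ and $0<\theta\le\eps/200$. Let $t\ge1$, $|B|\ge n/2$, $np\to\infty$ and $p|B|\ge(1+\eps)\log(n/t)$. Then $G(n,p)$ a.a.s.\ has a $\theta$-frame in $B$.
\end{lemma}

\begin{proof}
Let $D=\max\{100,\lceil C_0\rceil\}$, $D'=2D+2$ and $d=np$. Fix disjoint sets $U_1',\dots,U_4'\subset B$ of size $\lfloor0.9\theta n\rfloor$, and let $B'$ be the rest of $B$. For a set $Y$ of size $y\le4m$, the probability that $|N(Y)\cap B'|\le4D'y$ is at most
\[\sum_{j\le4D'y}\binom nj(yp)^j(1-p)^{y(|B'|-y-j)}\le\big(e\,d^{4D'}e^{-(1-9\theta)p|B|}\big)^y.\]
If $y>\theta t$, then $\binom ny\le(e/\theta)^ye^{yp|B|/(1+\eps)}$, and the product of the two bounds is at most $e^{-\eps yd/10}$. So a.a.s.\ the graph is $m$-joined and
\begin{equation}\label{eq:exp}
|N(Y)\cap B'|>4D'|Y|\quad\text{whenever }\theta t<|Y|\le4m.
\end{equation}

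Start with $X'=\emptyset$. While there are $i$ and $Y\subset V\setminus X'$ with $|Y|\le2m$ and $|N(Y)\cap(U_i'\setminus X')|<D'|Y|$, add $Y$ to $X'$ with label $i$. Suppose that some label is the first to reach $m$ vertices. At that moment $|X'|\le6m$, and the vertices with this label have at most $3D'm$ neighbours in $U_i'\setminus X'$. This contradicts joinedness. So the process stops with $|X'|<4m$.

Let $X\subset X'$ be maximal with $|N(X)\cap B'|\le4D'|X|$. By~\eqref{eq:exp}, $|X|\le\theta t$. By maximality, every $Y\subset X'\setminus X$ has at least $4D'|Y|$ neighbours in $B'\setminus X$. Hall's theorem therefore gives each vertex of $X'\setminus X$ its own $4D'$ neighbours in $B'\setminus X$. Form $U_i$ from $U_i'\setminus X'$ by adding $D'$ of these for each such vertex, disjointly for the four values of $i$.

Let $Y\subset V\setminus X$ with $|Y|\le2m$. Considering the larger of $Y\cap X'$ and $Y\setminus X'$ gives $|N(Y)\cap U_i|\ge(D'/2-1)|Y|=D|Y|$. For a larger set $Y$, all but $m$ of the vertices outside $Y$ lie in $N(Y)$. Now (F1), (F2) and (F3) follow from Theorem~\ref{thm:ham}, Hall's theorem and Lemma~\ref{lem:ears}, respectively.
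\end{proof}

In Setting~\ref{set} the lemma applies to $R_0$ and any fixed $B$ with $|B|\ge n-k-\eps n/10$. We always choose the frame uniformly among all frames in $B$. Put $X^*=\emptyset$ if $|X|\le r$, and $X^*=X$ otherwise. In the second case $|X|\le\theta(s+|X|)$. Hence in both cases
\begin{equation}\label{eq:X}
|X^*|\le2\theta s\qquad\text{and}\qquad|X\setminus X^*|\le r.
\end{equation}

\section{Proof of the Sublinear Theorem}\label{sec:sub}

\begin{lemma}\label{lem:medium}
If $np\to\infty$, then $G(n,p)$ a.a.s.\ has a family of disjoint cycles that includes $\ell$ copies of $C_\ell$ for every $100\le\ell\le4\log n$.
\end{lemma}

\begin{proof}
Let $b=\lceil4\log_2\ell\rceil$. Let $T_\ell$ consist of two complete binary trees of depth $b$ whose roots are joined by a path of length $\ell-1-2b$. It has at most $9\ell^4$ vertices and at least $\ell^8$ pairs at distance $\ell-1$. The forest with $\lfloor n/\ell^6\rfloor$ copies of each $T_\ell$ has at most $n/10$ vertices.

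By~\cite{AKS}, $G(n,p/2)$ a.a.s.\ contains every tree of maximum degree three on at most $n/2$ vertices, and hence this forest. A second round of $G(n,p/2)$ creates an $\ell$-cycle in each copy of $T_\ell$ independently, with probability at least $\min\{1,\ell^8p/2\}/2$. The expected number of successes for $\ell$ is $\omega(\ell^2)$, uniformly in $\ell$. Chernoff's inequality and a union bound finish the proof.
\end{proof}

Call a graph $G_0$ with $V(G_0)\subset V$ \emph{$(k,\theta)$-rich} if $e(G_0-T)\ge\theta(k-|T|)n$ whenever $|T|<k$. This holds if $v(G_0)\ge n/2$, $k\le\min\{\delta(G_0),n/10\}$ and $\theta\le1/5$. A \emph{$\theta$-random} subset contains each element independently with probability $\theta$.

\begin{lemma}\label{lem:rich}
Let $\eta\ll\theta\le1/100$ and $k\le\eta n$. Let $G_0$ be $(k,\theta)$-rich, and let $R\sim G(n,p)$ with $np\to\infty$. There is a set $A\subset V(G_0)$ with $|A|\le k$ such that, with probability at least $1/2$, a $\theta$-random subset $W$ of $V(G_0)\setminus A$ has size at most $2\theta n$ and the following property.

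For any fixed $S\subset V\setminus(A\cup W)$, a.a.s., for all $H\in\cH(|S|-\theta n,k)$ and all $A'\subset A$ of size $\min\{|A|,c(H)\}$, the graph $G_0[A'\cup W]\cup R[W\cup S]$ has a copy of $H$ covering $A'$.
\end{lemma}

\begin{proof}
Let $\eta\ll\xi\ll\theta$. As in~\cite{BPSS}, we separate the vertices of large degree. Let $A$ be the set of vertices of degree at least $\xi n$ in $G_0$, or any $k$ of them if there are more. Put $j=k-|A|$.

A.a.s.\ $|W|\le2\theta n$ and every vertex of $A$ has at least $\theta\xi n/2$ neighbours in $W$. If $j\ge1$, then $G_0-A$ has maximum degree below $\xi n$ and at least $\theta jn$ edges. By Chebyshev's inequality, $e(G_0[W])\ge\theta^3jn/2$ with probability at least $1-12\xi/\theta^3$. Fix $W$ with these properties. Let $F\subset G_0[W]$ be bipartite, with classes $W_1,W_2$ and at least $\theta^3jn/4$ edges.

We may assume $|S|\ge\theta n$. Fix $S_1\subset S$ of size $\lfloor\theta n/10\rfloor$ and expose $R[S]$. A.a.s.\ $R[S_1]$ contains the cycles of Lemma~\ref{lem:medium}. Also, $R[S\setminus S_1]$ a.a.s.\ has a $(\theta/200)$-frame $X,U_1,\dots,U_4$, by Lemma~\ref{lem:frame} with $\eps=1$ and with $t$ equal to its order. By Lemma~\ref{lem:joined}(a), there is a path $P=u_1u_2\dots$ in $S\setminus(S_1\cup X\cup U_1)$ with at least $|S|-\theta n/5$ vertices. Call a cycle \emph{short} if its length is at most $\max\{j,100\}$.

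\begin{claim}\label{cl:short}
A.a.s.\ every union of at most $j$ disjoint short cycles, with at most $|S|-\theta n$ vertices in total, can be embedded so that each cycle has two vertices in $W$ and the rest on $P$.
\end{claim}

\begin{proof}
Let $j\ge1$ and fix such a union. Expose the edges between $P$ and $W$ in $\lfloor p\xi n\rfloor$ independent rounds of probability $p_*=1/(\xi n)$. In each round we start afresh with $i=1$ and perform tests.

Let $\ell$ be the length of the next cycle, and let $F'$ be $F$ without the vertices used so far. Expose the edges from $u_i$ to $W_1$ and from $u_{i+\ell-3}$ to $W_2$. Let $Y$ count the edges $xy\in E(F')$, with $x\in W_1$, for which $u_ix$ and $u_{i+\ell-3}y$ appear. If $Y>0$, we have found the cycle, and we increase $i$ by $\ell-2$. Otherwise we increase $i$ by one. Both $i$ and $i+\ell-3$ increase strictly, so every test uses fresh pairs. The path is long enough for $\lfloor\theta n/10\rfloor$ tests.

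We have $e(F')\ge\theta^3jn/4-2j\xi n\ge\theta^3jn/5$. Thus $\EE Y\ge\mu_0:=\theta^3j/(5\xi^2n)$, and $\mu_0\le1$. As $\Delta(F)p_*\le1$, we also have $\EE Y^2\le(\EE Y)^2+3\EE Y$. So each test succeeds with conditional probability at least $\mu_0/4$. Since $\lfloor\theta n/10\rfloor\mu_0/4\ge8j$, a round fails with probability at most $e^{-j}$.

There are at most $\binom{j+\max\{j,100\}}j\le101^j$ unions to consider, and $101^je^{-j\lfloor p\xi n\rfloor}=o(1)$.
\end{proof}

Given $H$ and $A'$, set aside $|A'|$ cycles. At most $j$ cycles remain. Embed the short ones by Claim~\ref{cl:short}. Of the others, those of length at most $3\log n$ are available in $S_1$. Each longer one is a union of two ears. We embed all of these by (F3), with $U$ the set of unused vertices in $S\setminus(S_1\cup X)$.

Finally, embed the cycles set aside by Lemma~\ref{lem:joined}(c), with centres in $A'$ and the neighbours of the centres in $W$, and embed the tail by Lemma~\ref{lem:joined}(a). This is possible because at most $2k$ vertices of $W$ are ever used and $S$ has $\theta n$ vertices to spare.
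\end{proof}

Taking $G_0=G$ and $S=V\setminus(A\cup W)$ gives all of $\cH((1-4\theta)n,k)$. This proves Theorem~\ref{thm:sub}. We also need a local version.

\begin{corollary}\label{cor:local}
Let $\eta\ll\theta\le1/100$, $k_0\le\eta n$, $v(G_0)\ge n/2$, $\delta(G_0)\ge k_0$ and $np\to\infty$. Prescribe at most $n$ sets $N\subset V$ of size at least $k_0+\log^2n$. Then there is $W^*\subset V(G_0)$ with $|W^*|\le8\theta n$ such that $|N\setminus W^*|\ge(|N|-k_0)/2$ for all prescribed $N$, and a.a.s.\ $(G_0\cup G(n,p))[W^*]$ contains every graph in $\cH(\theta n,k_0)$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:rich}, let $S$ be a $5\theta$-random subset of $V(G_0)\setminus(A\cup W)$, and put $W^*=A\cup W\cup S$. By Chernoff's inequality, a.a.s.\ $|S|\ge2\theta n$ and the required bounds on $|W^*|$ and $|N\setminus W^*|$ hold.
\end{proof}

In applications we next choose a $\theta$-frame in a set of size at least $n/2$ that is disjoint from $W^*$. A vertex is \emph{free} if it lies outside $W^*\cup U_1\cup\dots\cup U_4$. By symmetry and Chernoff's inequality, a.a.s.
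\begin{equation}\label{eq:free}
\text{every prescribed set $N$ contains at least $(|N|-k_0)/4$ free vertices.}
\end{equation}

\section{Proof of the Stability Theorem}\label{sec:stab}

Let $1/C\ll\eps'\ll\nu\ll\mu\ll\alpha,\beta$, and let $R\sim G(n,C/n)$. We assume that $R$ is $m$-joined, where $m=\lceil n/\sqrt C\rceil$.

\begin{claim}\label{cl:almost}
If $|T|\le\mu n$, then $(G\cup R)-T$ contains every $H'\in\cH(n-|T|-\nu n,k+1)$.
\end{claim}

\begin{proof}
Apply the degree form of the regularity lemma~\cite{KS} to $G-T$. Delete at most $2\mu n$ edges at each vertex to obtain a bounded number $\tau$ of independent clusters $V_i$ of equal size $w$, covering all but $\eps'n$ vertices, such that every pair of clusters is empty or $\eps'$-regular with density at least $\mu$. The non-empty pairs form the reduced graph.

Let $I$ be an independent set of the reduced graph. We claim that
\begin{equation}\label{eq:ind}
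w\big(\tau+2|N(I)|-|I|\big)\ge3c(H')+\nu n/2.
\end{equation}
For $I=\emptyset$ this follows from the bound on $v(H')$. Otherwise $w|N(I)|\ge k-4\mu n$. The clusters of $I$ span at most $\mu n^2<\beta^2n^2$ edges of $G$, so $w|I|<n-k-\beta n$. The left side is then at least $3k+\beta n/2$, which proves~\eqref{eq:ind}.

Give weights $\lambda_{ij}\ge0$ to the ordered adjacent pairs, and maximise their sum subject to $\sum_j\lambda_{ij}+2\sum_j\lambda_{ji}\le1$ for all $i$. By duality, the optimum equals $\sum_iy_i$ for some $y\ge0$ with $y_i+2y_j\ge1$ on all ordered adjacent pairs. For $0<u<1/3$, the set $I_u=\{i:y_i<1/3-u\}$ is independent, and $y_j>1/3+2u$ for $j\in N(I_u)$. Integrating the positive and negative parts of $y_i-1/3$ gives
\[\sum_iy_i\ge\int_0^{1/3}\big(\tau+2|N(I_u)|-|I_u|\big)\,du\ge\frac{c(H')+\nu n/6}w.\]
Scaling and rounding down, we get integers $k_{ij}\ge0$ with sum $c(H')$ and with $b_i:=\sum_jk_{ij}+2\sum_jk_{ji}\le(1-\nu/12)w$.

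Choose $V_i'\subset V_i$ of size $b_i+\lfloor\nu w/12\rfloor$, and let $S$ be the set of all other vertices outside $T$. Then $|S|\ge v(H')-3c(H')+\nu n/2$. Assign $k_{ij}$ cycles to each pair $ij$ and embed them one at a time. By regularity, some unused vertex of $V_i'$ has $2m$ unused neighbours in $V_j'$. Lemma~\ref{lem:joined}(c) completes the cycle through $S$. The tail is embedded last, in $S$.
\end{proof}

We finish by absorption~\cite{RRS}. Exchanging a leftover vertex for an embedded one is the idea behind the reservoirs of~\cite{BMPP}; here we make two exchanges in succession.

Let $g=\lfloor\mu n/100\rfloor$ and $h=\lfloor\alpha^8g/4\rfloor$. Choose uniformly a path with $11g$ vertices in $R$. For each $\ell\in\{3,4\}$, cut from it $g$ disjoint blocks
\[b_1\dots b_{\ell-1}\;\;w'\,y\,w\,x_1\dots x_{\ell-2}\;\;z_1\dots z_{\ell-1}.\]
The first two parts form a \emph{gadget} if $wb_1,wb_{\ell-1},w'x_1,yx_{\ell-2}\in E(G)$. Then $wb_1\dots b_{\ell-1}$ and $w'x_1\dots x_{\ell-2}y$ are disjoint $\ell$-cycles, and $w$ can replace $w'$ in the second. The third part is a \emph{socket} if $z_1$ and $z_{\ell-1}$ have at least $\alpha^2n/2$ common neighbours in $G$. A gadget \emph{serves} $(v,z,z')$ if $vb_1,vb_{\ell-1},w'z,w'z'\in E(G)$.

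Suppose for the moment that the vertices of a block are independent and uniform. For each $v$ we have $\EE_w|N_G(v)\cap N_G(w)|\ge\alpha^2n$. So a socket occurs with probability at least $\alpha^2/2$. By convexity, $b_1$ and $b_{\ell-1}$ both lie in $N_G(v)\cap N_G(w)$ with probability at least $\alpha^4$. If $z,z'$ have at least $\alpha^2n/2$ common neighbours, a gadget serving $(v,z,z')$ thus occurs with probability at least $\alpha^4\cdot(\alpha^2/2)\cdot\alpha\cdot\alpha$. Sampling without replacement changes these probabilities by $o(1)$. By symmetry and Lemma~\ref{lem:azuma}, a.a.s.\ there are at least $h$ sockets, and every such triple is served by at least $h$ gadgets. Fix $h$ sockets.

Let $H\in\cH(n,k)$, where we may assume $v(H)=n$. If the tail has at least three vertices, close it into a cycle. At least $n/4$ vertices now lie on triangles, or on $4$-cycles, or on longer cycles. In the first two cases take $\ell$ to be that length. Map cycles of $H$ onto the two cycles of every gadget, and map $h$ further cycles, each without one vertex, onto the sockets. The omitted vertices are the \emph{holes}.

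In the third case take $\ell=3$, and consider the at most $3g$ three-vertex paths $b_1wb_2$, $x_1w'y$ and $z_1\circ z_2$, where $\circ$ is a hole. Place them along the longer cycles, $\lfloor\ell'/5\rfloor$ on a cycle of length $\ell'$, separated by gaps of two to six vertices. The last cycle used may also have one larger gap $Q$. Fill the small gaps by Lemma~\ref{lem:joined}(a),(b), taking for $Y,Y'$ unused $G$-neighbours of the two vertices next to the gap. For $Q$, reserve such sets $Y,Y'$.

Let $T$ be the set of used or reserved vertices, so $|T|\le\mu n$. Let $H'$ consist of the untouched components of $H$ and, if $Q$ exists, a cycle of length $v(Q)+2m$. Since $h\ge\nu n+4m$, Claim~\ref{cl:almost} embeds $H'$ outside $T$. Lemma~\ref{lem:joined}(b) lets us fill $Q$ from the extra cycle.

Exactly $h$ vertices and $h$ holes remain, and we pair them up. For a vertex $v$ and a hole between $z$ and $z'$, take a new gadget serving $(v,z,z')$. Replace $w$ by $v$, replace $w'$ by $w$, and put $w'$ in the hole. This completes the embedding.\qed

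\section{Proof of the Extremal Theorem}\label{sec:ext}

Let $\theta=\eps/200$, $\zeta\ll\theta$, $\gamma=\zeta^2/4$ and $\beta\ll\eta,\zeta$. In both cases we find a partition $V=A\cup B\cup E$ such that
\begin{enumerate}[label=\rm(E\arabic*)]
\item $|A|\ge(1-\zeta)\delta$, $|B|\ge n-k-\zeta n$ and $|E|\le\zeta n$;
\item in $G$, each vertex of $A$ has at least $0.9|B|$ neighbours in $B$, and each vertex of $B$ misses at most $\zeta\delta$ vertices of $A$.
\end{enumerate}

In case (a), let $A$ consist of $\lceil(1-\gamma)\delta\rceil$ vertices of degree at least $(1-\gamma)n$. Let $B$ be the set of other vertices that miss at most $\zeta\delta$ vertices of $A$. Counting non-edges gives $|E|\le\gamma n/\zeta$, and (E1), (E2) follow. Put $G_0=G-A$ and $k_0=\delta-|A|\le\gamma\delta$.

In case (b), let $B_0$ be the given set and $A_0=V\setminus B_0$. Averaging degrees over $B_0$ gives $\delta-\beta n\le|A_0|\le k'+\beta n$. Hence $k'\ge\delta-2\beta n$ and $s\le2\beta n$, and at most $2\beta n^2$ edges are missing between $A_0$ and $B_0$. Let $A$ be the set of vertices of $A_0$ with at least $0.95|B_0|$ neighbours in $B_0$. Let $B$ be the set of all vertices with fewer than $\sqrt\beta n$ neighbours in $B_0$. Then $|A_0\setminus A|\le80\beta n$ and $|B_0\setminus B|\le\beta n$, so
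\[|E|\le81\beta n\qquad\text{and}\qquad\big||A\cup E|-\delta\big|\le81\beta n.\]
Each vertex of $B$ misses at most $2\sqrt\beta n$ vertices of $A_0$, and (E1), (E2) follow. Each vertex of $E$ has at least $\sqrt\beta n/2$ neighbours in $B$. Put $G_0=G[B]$ and $k_0=\max\{0,\delta-|A\cup E|\}$.

In both cases $\delta(G_0)\ge k_0$. Apply Corollary~\ref{cor:local} with $R_1$ to obtain $W^*$. In case (a) prescribe all sets $N_G(v)$, and in case (b) the sets $N_G(v)\cap B$ with $v\in E$. Take a $\theta$-frame for $R_0$ in $B'=B\setminus W^*$, and put $x=|X^*|$. Choose uniformly a path $P$ with $\lceil\theta n/2\rceil$ vertices in $R_0[U_4]$. By symmetry, $P$ is a uniformly random sequence in $B'$.

\step{Step 1: balancing.} Given $H$, we embed a few of its cycles outside the sets $U_i$, and call the rest $H'$. We then find an unused set $A'\subset A$ with $|A'|\ge0.9\delta$, and a set $J\subset V(H')$ with $|J|=|A'|$ that meets every cycle of $H'$. Each vertex of $J$ will have two neighbours, both of them ends of non-trivial paths of $H'-J$.

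In case (a), use~\eqref{eq:X} and~\eqref{eq:free} to give each $v\in X^*\setminus A$ its own two free $G$-neighbours outside $X$. Call the resulting three-vertex path the \emph{cherry} of $v$. Let $A'$ be $A$ without the ends of the cherries. Embed in $W^*$ the shortest
\[\max\{0,c(H)+x-|A'|\}\le k_0\]
cycles, where the inequality uses $|A'|\ge|A|-2x$ and $3x\le s$. If there are any, then $c(H)\ge\delta/2$, so they have at most $2\gamma n$ vertices. Now $c(H')\le|A'|-x$ and $v(H')\ge n/3$.

Put one vertex of each cycle of $H'$ into $J$. While $|J|<|A'|$, take a path of $H'-J$ with at least eight vertices and add its sixth vertex to $J$. Such a path exists because $|A'|\le\gamma n$. This creates at least $x$ paths with five vertices, and we \emph{reserve} $x$ of them.

In case (b), put
\[j_0=\max\{0,c(H)+x-|A\cup E|\}\le k_0,\qquad j_2=|A\cup E|-c(H)+j_0.\]
Then $x\le j_2\le83\beta n$. The shortest $j_0+j_2+|E|$ cycles have at most $500\beta n/\eta$ vertices. Embed $j_0$ of them in $W^*$. Next choose $j_2$ centres in $B$, consisting of all unused vertices of $X^*\cap B$ and some free vertices. Using Lemma~\ref{lem:joined}(c) for $R_1$, embed a cycle at each centre, with its two neighbours in $A$ and all other vertices free and in $B$. In the same way, embed a cycle centred at each vertex of $E$, with all other vertices free and in $B$. Here~\eqref{eq:free} supplies at least $\sqrt\beta n/10$ free neighbours, which is more than enough.

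Let $A'$ be the unused part of $A$. Then $|A'|=|A|-2j_2=c(H')$, and we let $J$ contain one vertex of each cycle of $H'$.

\step{Step 2: some random paths.} At most $|A'|/4$ paths of $H'-J$ have more than $4n/|A'|$ vertices, and each path is adjacent to at most two vertices of $J$. So there is $J_0\subset J$ of size $\lceil5\zeta\delta\rceil$ that is adjacent neither to such a path nor to a reserved one. The paths adjacent to $J_0$ have at most $50\zeta n$ vertices in total. Embed them as consecutive subpaths of $P$.

Say that $a\in A$ \emph{fits} a vertex of $J$ if $a$ is adjacent in $G$ to the images of both its neighbours. Each $a\in A$ has at least $0.8|B'|$ neighbours in $B'$. Make all choices inside $H$ by a fixed rule depending only on $H$, $x$ and $|A'|$. For fixed values of these, Lemma~\ref{lem:azuma} shows that with overwhelming probability every $a\in A$ fits at least $2\zeta\delta$ vertices of $J_0$. Hence a.a.s.\ this holds for all values at once.

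\step{Step 3: the other paths.} We embed the rest of $H'-J$ outside $A'$, with the ends of all paths in $B$.

In case (a) we first cover the vertices outside $B$. For each $v\in X^*\setminus A$ that is still unused, map the interior of a reserved path to the cherry of $v$. Let $E'$ be the set of unused vertices outside $A'\cup B\cup X$, so $|E'|\le2\zeta n$. By (F1), $R_0[U_1\cup E']$ has a Hamilton path. Lay it, piece by piece, along the interiors of the paths not yet embedded. These interiors have more than $2\theta n$ vertices in total. The last piece may fill only an initial part of an interior.

The pieces and cherries have at most $\theta n/8$ ends, all outside $X\cup U_2$. By (F2) we can extend each of them at both ends by distinct vertices of $U_2$. At most one path is now partly embedded, and its embedded part stops at a vertex $z\in U_2$.

In both cases, let $U$ be the set of unused vertices outside $A'\cup X$, together with $z$ if it is defined. Then $U_3\subset U\subset B$. By~\eqref{eq:X}, at most $r$ vertices of $X\setminus A'$ are unused, so $U$ is large enough for the rest of $H'-J$. Take a Hamilton cycle of $R_0[U]$. Walk along it, starting at $z$ if defined, to complete the partly embedded path and then cut off the remaining paths.

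\step{Step 4: closing the cycles.} By (E2), each vertex of $J$ is fitted by all but at most $2\zeta\delta$ vertices of $A'$. By Step 2, each vertex of $A'$ fits at least $2\zeta\delta$ vertices of $J$. The two minimum degrees of this balanced bipartite graph sum to at least $|J|$, so it has a perfect matching by Hall's theorem. The matching embeds $J$.\qed

\section{Proof of Propositions~\ref{prop:mid} and~\ref{prop:low}}\label{sec:sparse}

\subsection{Proof of Proposition~\ref{prop:mid}}
Choose constants
\[\psi,\eta\ll1/\varrho\ll\theta\ll\kappa\ll\mu\ll\gamma,\eps,\]
where $\varrho$ is an integer. Put $\alpha=\delta/n\ge n^{-\psi}$, $L=2\varrho+4$ and $M_0=\lfloor\mu\delta\rfloor$. Degrees and neighbourhoods refer to $G$. Define
\[\pi(a)=\frac1n\sum_{x\in N(a)}\frac1{\deg x},\qquad f(x,a)=\frac{\mathbf 1[xa\in E(G)]}{\pi(a)\deg x},\qquad f(Y,a)=\sum_{x\in Y}f(x,a).\]
Then $\delta/n^2\le\pi(a)\le1/\delta$, $f(x,a)\le\alpha^{-2}$ and $f(V,a)=n$.

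Take a $\theta$-frame for $R_0$ in $V$, and put $Z=X\cup U_1$. Until Step 3 we reveal only $Z$, which by symmetry is uniform given its size. Let $Z'$ be a uniform $\lfloor\theta n\rfloor$-subset of $V\setminus Z$. By Lemma~\ref{lem:azuma}, a.a.s.\ every vertex $a$ satisfies
\begin{equation}\label{eq:Z}
|N(a)\cap(Z\cup Z')|\le4\theta\deg a,\qquad f(Z,a)=|Z|+o(n),\qquad f(Z',a)=|Z'|+o(n).
\end{equation}

\step{Step 1: connectors.} Sample $M_0$ independent quadruples $(a,u,v,a')$. In each, $u$ and $v$ are independent uniform vertices, and $a\in N(u)$ and $a'\in N(v)$ are independent uniform neighbours. As $M_0\le n$ and $np_2\to\infty$, we can couple these with $R_2$ so that a.a.s.\ all sampled pairs $uv$ with $u\ne v$ are edges of $R_2$.

Keep a quadruple if its four vertices are distinct, avoid $Z\cup Z'$, and lie in no other quadruple. The kept quadruples form a family $\cQ$ of disjoint paths $auva'$ in $\Gamma$, called \emph{connectors}. Put $M=|\cQ|$ and
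\[\Sigma(x,y)=\sum_{auva'\in\cQ}f(x,a)f(y,a').\]

Weighting the law of one quadruple by $f(x,a)f(y,a')$ gives another probability law. Under it, $a$ is uniform in $N(x)$, $u$ has law $f(\cdot,a)/n$, and $(a',v)$ is described in the same way from $y$, independently. By~\eqref{eq:Z} and $\pi\le1/\delta$, the quadruple is then discarded with probability at most $16\theta+16\mu+o(1)$. So $3M_0/4\le\EE\Sigma(x,y)\le M_0$.

Changing one quadruple affects at most nine terms of $\Sigma(x,y)$. By Lemma~\ref{lem:azuma}, a.a.s.\ $M_0/2\le\Sigma(x,y)\le2M_0$ for all $x,y$. Averaging over $x$ and $y$ gives $M_0/2\le M\le M_0$. For $Q=auva'\in\cQ$ put
\[\lambda_{xy}(Q)=f(x,a)f(y,a')/\Sigma(x,y)\le2\alpha^{-4}/M.\]
This is a probability distribution on $\cQ$, and if $\lambda_{xy}(Q)>0$, then $Q$ joins $x$ to $y$.

\step{Step 2: most of the cycles.} Let $G_0$ be $G$ without $Z\cup Z'$ and the connectors. Then $\delta(G_0)\ge(1-5\mu)\delta$. By hypothesis, any set $T$ of at most $\delta$ vertices has degree sum at most $(1-\gamma^2)\delta n$ in $G$. Therefore
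\[2e(G_0-T)\ge(1-5\mu)(1-\mu)\delta n-(1-\gamma^2)\delta n\ge\gamma^2\delta n/2,\]
and $G_0$ is $(k+1,\theta)$-rich. Take $A$ and $W$ from Lemma~\ref{lem:rich}. By Lemma~\ref{lem:azuma} we can also ensure $f(W,a)\le\theta n+o(n)$ for all $a$. We apply the conclusion of Lemma~\ref{lem:rich} to $R_1$ and $S=V(G_0)\setminus(A\cup W)$, where $|S|\ge(1-6\theta)n$.

Fix $H$, and close its tail into a cycle if it has at least three vertices. Among the $\lceil\kappa\delta\rceil$ longest cycles (or all cycles, if there are fewer), let $H_2$ consist of those of length at least $L$. Let $H_1$ be the rest of $H$. Then $v(H_2)\ge\kappa n/3-L\delta\ge\kappa n/4$, so $v(H_1)\le|S|-\theta n$.

Fix $A'\subset A$ of size $\min\{|A|,c(H_1)\}$, and put $S^+=S\cup(A\setminus A')$. Choose uniformly a copy of $H_1$ covering $A'$ in $G_0[A'\cup W]\cup R_1[W\cup S^+]$. A.a.s.\ such copies exist for all $H$. By symmetry, the unused part $S_0$ of $S^+$ is uniform given its size. So with overwhelming probability $f(S_0,a)\le2|S_0|+o(n)$ for all $a$.

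Let $U$ be the set of vertices outside this copy and the connectors. It splits into two \emph{classes}, $Z$ and $U\setminus Z$. The second class consists of $Z'$, $S_0$ and part of $W$. For each class $Y$ and each vertex $a$ we thus have
\begin{equation}\label{eq:class}
\theta/2\le f(Y,a)/|Y|\le3.
\end{equation}

\step{Step 3: slots.} Choose uniformly a Hamilton path $P$ of $R_0[U\setminus X]$, which exists by (F1). List $U$ by following $P$ and then listing $X$ in random order. All earlier choices depend on $R_0$ only through $Z$. Condition on them, on $|X|$, and on which places of the list belong to which class. By symmetry, the two classes then appear in independent uniform orders.

The cycles of $H_2$ contain at least $\kappa n/(8L)\ge M$ disjoint blocks of $L$ consecutive vertices. A \emph{rigid slot} is a gap of four consecutive vertices in the interior of a block, to be filled by a connector. Put a rigid slot into one block of each cycle. For each $v\in X^*$, use a further block to hold two rigid slots separated only by $v$. By~\eqref{eq:X}, there are at most $2\kappa\delta\le M/100$ rigid slots. Declare further blocks to be \emph{flexible slots} until there are $M$ slots in total.

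Go round each cycle, starting after its first rigid slot, and fill the remaining positions with the successive vertices of $P$. A flexible slot receives only $2\varrho$ vertices $x_1,y_1,\dots,x_\varrho,y_\varrho$. Its connector will be inserted between $x_i$ and $y_i$, for an $i$ of our choice. This needs $v(H_2)-4M-|X^*|$ vertices, and by~\eqref{eq:X} the path $P$ has that many.

A connector \emph{fits} a rigid slot if it joins the two vertices next to the gap. It fits a flexible slot if it joins one of the $\varrho$ pairs. It remains to find a perfect matching between the slots and fitting connectors.

\step{Step 4: Hall's condition.} Write $\lambda_\sigma$ for the distribution $\lambda_{xy}$ of the pair of a rigid slot $\sigma$. Write $\lambda_{\sigma,i}$ for that of the $i$-th pair of a flexible slot $\sigma$. Let $\nu_\sigma$ and $\nu_{\sigma,i}$ be the averages of $\lambda_{xy}$ when $x$ and $y$ are drawn independently from the relevant classes. These are probability distributions on $\cQ$. By~\eqref{eq:class}, all their values lie in $[\theta^2/(16M),18/M]$.

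With overwhelming probability, for all $Q,Q_1,\dots,Q_\varrho\in\cQ$ we have
\begin{equation}\label{eq:loads}
\sum_{\sigma\text{ rigid}}\lambda_\sigma(Q)\le\frac12,\qquad
\sum_{\sigma\text{ flexible}}\prod_{i=1}^\varrho\lambda_{\sigma,i}(Q_i)=(1\pm0.1)\sum_{\sigma\text{ flexible}}\prod_{i=1}^\varrho\nu_{\sigma,i}(Q_i).
\end{equation}
Indeed, any $2\varrho$ entries of the list are within total variation distance $O(1/n)$ of independent samples from their classes. As $\alpha^{-4\varrho}=o(n)$, the first sum has mean at most $0.19$, and the second has mean $1+o(1)$ times the sum on the right. A swap in the list affects at most four slots. So Lemma~\ref{lem:azuma} bounds each failure probability by $\exp(-\Omega(\alpha^{8\varrho+2}n))$, which is small enough by the choice of $\psi$.

Let $T\subset\cQ$ with $|T|=\tau M$. Call a slot \emph{confined} if all connectors fitting it lie in $T$. We must show that at most $|T|$ slots are confined.

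Suppose $\tau\le1/2$. A confined rigid slot has $\lambda_\sigma(T)=1$, so by~\eqref{eq:loads} there are at most $|T|/2$ of them. We also have $\nu_{\sigma,i}(T)\le\min\{18\tau,1-\theta^2/32\}$. Summing~\eqref{eq:loads} over $T^\varrho$, the number of confined flexible slots is at most
\[1.1M\cdot18\tau\,(1-\theta^2/32)^{\varrho-1}\le|T|/2.\]

Suppose $\tau>1/2$, and put $\tau'=1-\tau$. Summing~\eqref{eq:loads} over $\cQ^\varrho\setminus T^\varrho$, the number of flexible slots that are not confined is at least
\[0.9\cdot0.99M\big(1-(1-\tau'\theta^2/16)^\varrho\big)\ge\tau'M.\]
The inequality holds at $\tau'=0$ and $\tau'=1/2$, and between them by concavity.

Hall's theorem now completes the embedding of $H$, and a union bound over $H$ proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:low}}
We use the linking graphs that Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e built from sorting networks.

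\begin{lemma}[{\cite[Proposition~4.4]{HMMP}}]\label{lem:link}
For $2\le N\le n$ there are $L=O(\log^3n)$ and a graph $F$ of maximum degree at most $4$, with disjoint $N$-sets $I$ and $O$, such that the following hold. The graph $F$ is $T$-constructible for some $T\supseteq I\cup O$. For every bijection $\phi\colon I\to O$, its vertices can be partitioned into $L$-vertex paths, one from each $v\in I$ to $\phi(v)$.
\end{lemma}

(We take their paths to have length at least $\log n$. Where one of them has a new end, we add that end to $T$.) The elements of $I$ and $O$ are the \emph{inputs} and \emph{outputs}. We attach to $F$ paths that offer many possible endpoints; gadgets with a similar purpose appear in~\cite{MonComb}.

Let $\theta=\eps/200$, $N=\lfloor n/\log^4n\rfloor$, $q=\lfloor n^{\psi/10}\rfloor$ and $h=\lfloor N/(4q)\rfloor$. Apply Corollary~\ref{cor:local} with $G_0=G$, $k_0=k$ and $R_1$, prescribing all neighbourhoods in $G$ if $s>0$. Take a $\theta$-frame for $R_0$ in $V\setminus W^*$.

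Let $H_1$ be the union of the components of $H$ with fewer than $L^2$ vertices, and let $H_2$ be the rest. If $H_2$ contains the tail, close it into a cycle. There are only $\exp(O(\log^7n))$ possibilities for $H_1$. Fix one. We show that, with probability at least $1-e^{-\sqrt q/3}$ over $R_2$, every corresponding $H$ can be embedded. This suffices by a union bound.

\step{Step 1: the linking structure.} Embed $H_1$ in $W^*$. By~\eqref{eq:X} and~\eqref{eq:free}, each unused vertex of $X^*$ has its own two free $G$-neighbours outside $X$. As before, these paths are called cherries.

An \emph{in-fan} is a path alternating between $q$ inputs, its \emph{ports}, and $q-1$ outputs. An \emph{out-fan} is defined with inputs and outputs exchanged. Deleting any one port from a fan leaves a path with a perfect matching. Add to $F$ the edges of $h$ in-fans and $h$ out-fans, all disjoint. At least $N/2$ inputs, and equally many outputs, lie in no fan. Pair them up. Identify one pair with the ends of each cherry, and join every other pair through a new vertex.

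The fans and the new three-vertex paths can be concatenated into a single ear, to which the ears of $F$ are then added. So the structure, without the centres of the cherries, lies in a constructible graph on $o(n)$ vertices whose initial set contains the ends of the cherries. Map the other vertices of the initial set to free vertices outside $X$, and embed the graph by (F3) with $U_1$.

By~\eqref{eq:X} there is an unused set $U$ with $U_2\subset U\subset V\setminus X$ such that $U$ and the whole structure together have exactly $v(H_2)$ vertices. Note that $|U|\ge n/3$. Take a Hamilton cycle $x_1x_2\dots$ of $R_0[U]$.

\step{Step 2: cutting the Hamilton cycle.} Expose a copy of $G(n,1/n)$ inside $R_2$. Call an edge $x_{2i-1}x_{2i}$ \emph{useful} if, in this copy, $x_{2i-1}$ has a neighbour among the ports of in-fans and $x_{2i}$ has one among the ports of out-fans. Choose two such neighbours uniformly, and label the edge by the pair of fans containing them. The $\lfloor|U|/2\rfloor$ candidate edges are useful independently, each with the same probability $\rho\ge\log^{-9}n$. Their labels are independent and uniform in $[h]^2$.

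If the labels contain no perfect matching, they avoid some $Y\times Y'$ with $|Y|+|Y'|=h+1$. Summing over $j=\min\{|Y|,|Y'|\}$, this has probability at most
\[\sum_{j\ge1}2h^{2j}\exp\Big(-\frac n7\cdot\frac{\rho j}{2h}\Big)\le e^{-\sqrt q}.\]
Choose uniformly $h$ useful edges whose labels form a perfect matching. By symmetry they are a uniform $h$-subset of the candidates. The probability that they miss some $q^2$ cyclically consecutive candidates is at most $ne^{-q^2h/n}\le e^{-\sqrt q}$.

Delete these $h$ edges, and join their ends to the chosen ports. We obtain $h$ paths from outputs to inputs that cover $U$, each with at most $3q^2$ inner vertices. Exactly one port of each fan is used, and we take the perfect matching of the rest of the fan. These $h$ paths, the matching edges and the three-vertex paths, including the cherries, are the \emph{links}. Every input and every output lies in exactly one link.

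\step{Step 3: adjusting the lengths.} The \emph{weight} of a link is $L$ plus its number of inner vertices. The weights sum to $v(H_2)$ and are at most $q^3$. At least $N/3$ links have weight $L$, and at least $N/2$ have weight $L+1$.

Suppose that the links are partitioned into groups. Order each group cyclically, and let $\phi$ send the input of each link to the output of the next. Lemma~\ref{lem:link} then turns each group into a cycle whose length is its total weight. It remains to distribute the links among the at most $k+1$ cycles of $H_2$ with the correct totals.

The \emph{deficit} of a cycle is its length minus the weight assigned to it so far. Until we assign links of weight $L$, the deficits sum to at least $NL/3$. Since $k\le n^{1-\psi}$, some deficit then exceeds $2L^2+q^3$. So we can first assign all links of weight more than $L+1$ while keeping every deficit at least $L^2$.

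Next give each cycle fewer than $L$ links of weight $L+1$, so that its deficit becomes a non-negative multiple of $L$. The number of remaining links of weight $L+1$ is now divisible by $L$. Assign them in batches of $L$, each to a cycle of deficit at least $2L^2$. Finally, the links of weight $L$ fill the deficits exactly.\qed

\end{document}
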